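\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\textsc{Theorem}}[section]
\newtheorem{thm}{\textsc{Theorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{$\blacklozenge$}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Max}{Max}
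\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\supp}{supp}

\title{Images of Flat Morphisms of Semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{secnumdepth}{-1}

\section{Abstract}
{\footnotesize
In \cite{B}, James Borger asks whether every faithful family of flat, finitely presented algebras over a commutative semiring has a finite faithful subfamily. Over rings this follows from the openness of flat, finitely presented morphisms, whose validity for semirings is a problem stated by Zelich \cite{Z}. We answer both questions in the negative. Openness already fails for an algebra which is free of rank two over $\NN[a,b]$, and the finiteness property fails over a subsemiring of $\RR_{+}$ which is flat over $\NN$. In fact, each of five basic theorems on flat morphisms holds for all algebras over a semiring $K$ if and only if $K$ is a ring. We then determine what remains true. The image of a flat, finitely presented morphism is a countable intersection of open sets, and every such intersection in a profinite space occurs on a space of maximal ideals. On subtractive prime ideals, these morphisms are open.\par}

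\tableofcontents

\section{Introduction}
In \cite{TV}, To\"en and Vaqui\'e extend flatness and faithfully flat descent to commutative semirings, and so obtain a theory of schemes over $\NN$. A family $(B_{i})_{i\in I}$ of flat algebras over a semiring $A$ is \textit{faithful} if the functors $B_{i}\otimes_{A}-$ jointly reflect isomorphisms. It is an fpqc covering if it has a finite faithful subfamily. For the fppf topology of rings, finite subfamilies need not be mentioned: flat, finitely presented morphisms are open, and affine schemes are quasi-compact. With a view to an fppf topology over $\NN$, Borger asks in \cite[\S2.2, Question 1]{B} whether a faithful family of flat, finitely presented algebras over a semiring always has a finite faithful subfamily. The underlying problem, whether a flat, finitely presented morphism of semirings is open on prime spectra, is stated by Zelich in \cite[\S1.1, (b)]{Z}.

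Besides the case of rings, openness is known for epimorphisms. Marty \cite{M} proves this for commutative monoids in a class of monoidal categories, by showing that the Gabriel filter of a flat, finitely presented epimorphism is generated by one ideal of finite type. Zelich \cite{Z} gives another proof for semirings. We show that the result does not extend to finite free algebras.

\begin{thm}[see \ref{notopen}]
The algebra $C=\NN[a,b][x]/(x^{2}=a+bx)$ is free of rank two over $\NN[a,b]$. The image of the open set $D(1+x)\subset\Spec C$ in $\Spec\NN[a,b]$ is neither open nor constructible.
\end{thm}

This gives a negative answer to Borger's question, even over a subsemiring of $\RR_{+}$ which is flat over $\NN$ (Theorem \ref{nofinite}). Working over a base such as $\RR_{+}$ or the tropical semifield does not help.

\begin{thm}[see \S\ref{rings}]\label{main}
For a semiring $K$, the following conditions are equivalent.
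\begin{enumerate}
\item $K$ is a ring.
\item For every flat, finitely presented morphism $A\to B$ of $K$-algebras, the map $\Spec B\to\Spec A$ is open.
\item For every such morphism, the image of $\Spec B\to\Spec A$ is constructible.
\item Every faithful family $(B_{i})$ of flat, finitely presented algebras over a $K$-algebra $A$ has a finite faithful subfamily.
\item For every such family, $A\to\prod_{i}B_{i}\rightrightarrows\prod_{i,j}B_{i}\otimes_{A}B_{j}$ is an equalizer.
\item Let $A$ be the colimit of a sequence of $K$-algebras $A_{1}\to A_{2}\to\cdots$ and let $B$ be a finitely presented $A_{1}$-algebra. If $A\otimes_{A_{1}}B$ is flat over $A$, then $A_{n}\otimes_{A_{1}}B$ is flat over $A_{n}$ for some $n$.
\end{enumerate}
\end{thm}

The failure of $v$ means that the affine line is not a sheaf if all these families are taken as coverings. A finiteness condition must therefore be written into the definition of the fppf topology over $\NN$. Two further results say what is left of openness. Recall that a $G_{\delta}$ set is a countable intersection of open sets.

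\begin{thm}[see \ref{filter} and \ref{gdelta}]
The image of a flat, finitely presented morphism of semirings is a countable intersection of quasi-compact open sets. For every profinite space $X$, there is a semiring $A$, flat over $\NN$, with $\Max A\simeq X$, such that the traces on $X$ of the images of flat, finitely presented $A$-algebras are exactly the $G_{\delta}$ subsets of $X$.
\end{thm}

\begin{thm}[see \ref{subopen} and \ref{positive}]
Flat, finitely presented morphisms of semirings are open on spaces of subtractive prime ideals. Borger's question has a positive answer over every semiring with only finitely many non-subtractive maximal ideals.
\end{thm}

The last class contains all finitely generated idempotent semirings (Proposition \ref{semilocal}).

We attach to a flat $A$-algebra $B$ the filter of ideals $I$ with $IB=B$, as is done for epimorphisms in \cite{M}. This filter has a basis consisting of a decreasing sequence of content ideals, a notion which is classical for rings \cite{OR}. In our main example, these ideals are generated by the coefficients of the powers of $1+x$. The usual content formulas are known to be sensitive to the absence of subtraction \cite{N}. We construct prime ideals which detect the monomials occurring in a polynomial, and use them to show that the open sets defined by the content ideals never stabilize.

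\section{Preliminaries}
Semirings are commutative, with $0$ and $1$. Modules, tensor products and presentations are as in \cite{B} and \cite{BJ}. An ideal of $A$ is a submodule of $A$. It is \textit{prime} if its complement contains $1$ and is closed under products. It is \textit{subtractive} if it contains $g$ whenever it contains $f$ and $f+g$. The set $\Spec A$ of prime ideals has as open sets the $D(I)=\{\fp : I\not\subset\fp\}$. The sets $D(f)$, $f\in A$, are quasi-compact and form a basis, and their finite Boolean combinations are the \textit{constructible} sets. The subspaces of maximal ideals and of subtractive prime ideals are denoted $\Max A$ and $\Spec_{s}A$. As for rings, the primes of a localization $\Sigma^{-1}A$ correspond to the primes of $A$ which do not meet $\Sigma$.

Both $\Spec A$ and $\Spec_{s}A$ are closed subsets of the product space $\{0,1\}^{A}$. The induced topology, called the \textit{patch topology}, is compact Hausdorff and finer than the Zariski topology. In particular, both spaces are quasi-compact.

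A module is \textit{flat} if tensoring with it preserves finite limits; tensoring with it then preserves injections. We use the following form of Lazard's theorem, due to Katsov (\cite{K}, see also \cite[\S3]{BJ}): a module $N$ is flat if and only if it is a filtered colimit of free modules, if and only if every map from a finitely presented module to $N$ factors through a finite free module. Flatness is stable under base change, direct sums, retracts and filtered colimits. Localizations are flat, and so are composites of flat morphisms.

Let $\BB=\{0,1\}$, with $1+1=1$, be the Boolean semifield. Its algebras are the \textit{idempotent} semirings. In a module over an idempotent semiring, $y\leq z$ means $y+z=z$.

\textit{Every semiring $K$ which is not a ring has a morphism to $\BB$} (Golan, see \cite[\S\S1--2]{BJ}). We recall the argument. Call an ideal strong if it contains $y$ and $z$ whenever it contains $y+z$. The elements having an additive inverse form a proper strong ideal, so there is a maximal proper strong ideal $\fq$. For $y\notin\fq$, the summands of elements of $\fq+Ky$ form a larger strong ideal, which must contain $1$. If $y,z\notin\fq$, it follows by multiplication that $1$ is a summand of an element of $\fq+Kyz$, so $yz\notin\fq$. Thus the indicator function of $K\setminus\fq$ is a morphism to $\BB$.

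Finally, for an $A$-module $N$, we regard $A\oplus N$ as an $A$-algebra in which the product of two elements of $N$ is zero.

\setcounter{secnumdepth}{2}

\section{Flat Algebras and Gabriel Filters}

\subsection{Content Sequences}

\begin{definition}
Let $B$ be a flat $A$-algebra. Its \textit{Gabriel filter} $G_{B}$ is the set of ideals $I$ of $A$ such that $IB=B$ (cf.\ \cite{M}). We denote by $\Img(B)$ the image of $\Spec B\to\Spec A$.
\end{definition}

\begin{lemma}\label{sequence}
Let $B$ be a flat, finitely presented $A$-algebra. As an $A$-module, $B$ is the colimit of a sequence $F_{0}\to F_{1}\to\cdots$ of finite free modules, with compatible elements $e_{k}\in F_{k}$ which map to $1\in B$.
\end{lemma}
\begin{proof}
Choose a finite presentation of the algebra $B$, with relations $f_{j}=g_{j}$. The module $B$ is presented by the monomials $w$ in the generators and the relations $wf_{j}=wg_{j}$. This presentation is countable, so $B$ is the colimit of a sequence of finitely presented modules $N_{i}$.

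Each map $N_{i}\to B$ factors through a finite free module $F$. The map $F\to B$ lifts to some $N_{j}$ with $j>i$. After increasing $j$, the composite $N_{i}\to F\to N_{j}$ is the transition map. Repeating this from $N_{j}$, we interleave a subsequence of $(N_{i})$ with finite free modules, which therefore have colimit $B$. It remains to drop finitely many terms so that $1$ lifts to the first one.
\end{proof}

\begin{definition}
Given $(F_{k},e_{k})$ as in \ref{sequence}, let $\fc_{k}$ be the ideal generated by the coordinates of $e_{k}$. We call $(\fc_{k})_{k\geq0}$ a \textit{content sequence} of $B$.
\end{definition}

The ideals $\fc_{k}$ are finitely generated, and $\fc_{k+1}\subset\fc_{k}$. For any $A$-algebra $A'$, the sequence $(\fc_{k}A')$ is a content sequence of $A'\otimes_{A}B$.

\begin{proposition}\label{filter}
Let $B$ be a flat, finitely presented $A$-algebra with content sequence $(\fc_{k})$.
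\begin{enumerate}
\item An ideal is in $G_{B}$ if and only if it contains some $\fc_{k}$.
\item $\Img(B)=\bigcap_{k}D(\fc_{k})$. Thus $\Img(B)$ is the set of primes which are not in $G_{B}$.
\item For any $A$-algebra $A'$, the set $\Img(A'\otimes_{A}B)$ is the inverse image of $\Img(B)$ in $\Spec A'$.
\end{enumerate}
\end{proposition}
\begin{proof}
$i$. If $\fc_{k}\subset I$, then $e_{k}\in IF_{k}$, so $1\in IB$. Conversely, an equality $1=\sum a_{j}b_{j}$ with $a_{j}\in I$ and $b_{j}\in B$ comes from an equality in some $F_{k}$. Then $e_{k}\in IF_{k}$, that is, $\fc_{k}\subset I$.

$ii$. If a prime of $B$ lies over $\fp$, then $\fp B\neq B$, so $\fp$ contains no $\fc_{k}$. Conversely, suppose that $\fp$ contains no $\fc_{k}$. By $i$, applied over $A_{\fp}$, the ideal $\fp(A_{\fp}\otimes_{A}B)$ is proper. A maximal ideal containing it pulls back to a prime of $B$ lying over $\fp$.

$iii$. This follows from $ii$, applied to the content sequence $(\fc_{k}A')$.
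\end{proof}

\subsection{Faithful Families}
Faithfulness can be read on prime ideals. For a single algebra, compare \cite[Proposition 1.3.4]{Z}.

\begin{proposition}\label{faithful}
For a family $(B_{i})$ of flat, finitely presented $A$-algebras, the following conditions are equivalent.
\begin{enumerate}
\item The family is faithful.
\item $\bigcap_{i}G_{B_{i}}=\{A\}$.
\item The sets $\Img(B_{i})$ cover $\Spec A$.
\item The sets $\Img(B_{i})$ cover $\Max A$.
\end{enumerate}
\end{proposition}
\begin{proof}
The last three conditions are equivalent by \ref{filter}, since a proper ideal lies in a maximal one. If $I\in\bigcap_{i}G_{B_{i}}$, the inclusion $I\to A$ becomes bijective after tensoring with each $B_{i}$. Hence $i$ implies $ii$.

Assume $ii$, and let $\varphi:N\to N'$ be a map such that every $B_{i}\otimes_{A}\varphi$ is an isomorphism. Suppose $\varphi(y)=\varphi(z)$. The ideal $I=\{c : cy=cz\}$ is the equalizer of two maps $A\to N$ which agree after tensoring with $B_{i}$. By flatness, $IB_{i}=B_{i}$ for all $i$. So $I=A$ and $y=z$. We may thus regard $N$ as a submodule of $N'$. For $y\in N'$, the ideal $J=\{c : cy\in N\}$ is the fibre product $A\times_{N'}N$. By flatness again, $JB_{i}=B_{i}$ for all $i$. So $J=A$ and $y\in N$.
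\end{proof}

\section{A Quadratic Algebra}
From here to the end of \S\ref{limits}, we fix a semiring $K$ which is not a ring, and a morphism $\chi:K\to\BB$.

\subsection{Prime Ideals and Monoids of Monomials}
Let $M$ be the monoid of monomials in some set of variables, and $K[M]$ the polynomial semiring. For $f=\sum_{w}c_{w}w\in K[M]$, put
\[
\supp f=\{w\in M : \chi(c_{w})=1\}.
\]
If $f$ comes from $\NN[M]$, this is the usual set of monomials of $f$. Since $\chi$ is a morphism,
\[
\supp(f+g)=\supp f\cup\supp g,\qquad \supp(fg)=(\supp f)(\supp g).
\]

\begin{definition}
For a submonoid $S$ of $M$, let $\fp_{S}\subset K[M]$ be the complement of the set
\[
\Sigma_{S}=\{f : 1\in\supp f\subset S\}.
\]
\end{definition}

\begin{lemma}\label{prime}
The set $\fp_{S}$ is a prime ideal.
\end{lemma}
\begin{proof}
The set $\Sigma_{S}$ contains $1$, does not contain $0$, and is closed under products. If $f+g\in\Sigma_{S}$, both supports lie in $S$ and one of them contains $1$, so $f$ or $g$ is in $\Sigma_{S}$. If $fg\in\Sigma_{S}$, both supports contain $1$, because $1$ is the only unit of $M$. Both are then contained in $\supp(fg)\subset S$, so $f,g\in\Sigma_{S}$.
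\end{proof}

Put $R=K[a,b]$. For $n\in\NN\cup\{\infty\}$, let $S_{n}$ be the monoid generated by the monomials $ab^{j}$ with $0\leq j<n$, and put $\fp_{n}=\fp_{S_{n}}\in\Spec R$. Note that $ab^{j}\in S_{n}$ if and only if $j<n$. The monoid $S_{\infty}$ is the increasing union of the others. It consists of $1$ and the monomials divisible by $a$.

\subsection{Failure of Openness}
Define
\[
C=R[x]/(x^{2}=a+bx),\qquad Q=C[(1+x)^{-1}].
\]
The elements $1,x$ generate the $R$-module $C$. The matrix $\left(\begin{smallmatrix}0&a\\1&b\end{smallmatrix}\right)$ satisfies the equation of $x$, so it makes $R^{2}$ a $C$-module. There $u+vx$ sends the first basis vector to $(u,v)$. Hence $1,x$ is a basis of $C$, and $Q$ is flat and finitely presented over $R$. Write
\[
(1+x)^{k}=u_{k}+v_{k}x .
\]

\begin{lemma}\label{coefficients}
The ideals $(u_{k},v_{k})$ form a content sequence of $Q$. We have $u_{0}=u_{1}=1$. For $k\geq2$ and $n\in\NN\cup\{\infty\}$:
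\begin{enumerate}
\item $v_{k}\in\fp_{n}$;
\item $u_{k}\in\fp_{n}$ if and only if $n\leq k-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The module $Q$ is the colimit of copies of $C$ under multiplication by $1+x$, and $1\in Q$ is represented by $(1+x)^{k}$ in the $k$-th copy. This gives the content sequence. The coefficients come from $\NN[a,b]$, with $u_{1}=v_{1}=1$ and
\[
u_{k+1}=u_{k}+av_{k},\qquad v_{k+1}=u_{k}+(1+b)v_{k}.
\]
So $u_{2}=1+a$ and $v_{2}=2+b$. By induction, for $k\geq2$ the following holds in $\NN[a,b]$.
\begin{itemize}
\item[$\diamond$] The polynomial $v_{k}$ has degree $k-1$ in $b$, and contains the monomials $1,b,\dots,b^{k-1}$.
\item[$\diamond$] The polynomial $u_{k}$ has degree $k-2$ in $b$, and contains the monomials $1$ and $ab^{k-2}$. All its monomials other than $1$ are divisible by $a$.
\end{itemize}
Since $b\notin S_{\infty}$, the first point gives $i$. By the second, $1\in\supp u_{k}\subset S_{k-1}$, while $\supp u_{k}\not\subset S_{k-2}$. This gives $ii$.
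\end{proof}

\begin{theorem}\label{notopen}
The set $\Img(Q)$, which is the image of $D(1+x)\subset\Spec C$, contains $\fp_{\infty}$ and contains no $\fp_{n}$ with $n$ finite. It is neither open nor constructible in $\Spec R$.
\end{theorem}
\begin{proof}
By \ref{coefficients}, no $u_{k}$ lies in $\fp_{\infty}$, whereas $(u_{n+2},v_{n+2})\subset\fp_{n}$ for $n$ finite. The first assertion follows from \ref{filter}.

Let $f\in R$. As $\supp f$ is finite, the conditions $f\in\fp_{n}$ and $f\in\fp_{\infty}$ are equivalent for all large $n$. Hence an open or constructible set which contains $\fp_{\infty}$ contains $\fp_{n}$ for all large $n$.
\end{proof}

\subsection{Failure of Quasi-Compactness}

\begin{theorem}\label{nofinite}
Let
\[
A=R[s_{k},t_{k} : k\geq2]\,/\,(s_{k}u_{k}+t_{k}=1 : k\geq2).
\]
\begin{enumerate}
\item The flat, finitely presented $A$-algebras $A\otimes_{R}Q$ and $A[t_{k}^{-1}]$, $k\geq2$, form a faithful family with no finite faithful subfamily.
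\item The semiring $A$ is flat over $K$. If $K=\NN$, it is isomorphic to a subsemiring of $\RR_{+}$.
\end{enumerate}
\end{theorem}
\begin{proof}
$i$. A prime of $A$ which contains every $t_{k}$ contains no $u_{k}$, so it lies in $\Img(A\otimes_{R}Q)$. Any other prime lies in some $D(t_{k})$. By \ref{faithful}, the family is faithful.

Let $n\geq1$. By \ref{coefficients}, there is a morphism of $R$-algebras $A\to R_{\fp_{n}}$ given by
\[
(s_{k},t_{k})\mapsto(u_{k}^{-1},0)\ \text{ for }k\leq n+1,\qquad (s_{k},t_{k})\mapsto(0,1)\ \text{ for }k\geq n+2 .
\]
Let $\fq\in\Spec A$ be the inverse image of the maximal ideal. It contains $t_{2},\dots,t_{n+1}$. It lies over $\fp_{n}$, so it is not in $\Img(A\otimes_{R}Q)$, by \ref{filter} and \ref{notopen}. Thus $A\otimes_{R}Q$ and the $A[t_{k}^{-1}]$ with $k\leq n+1$ do not form a faithful family. Every finite subfamily is contained in one of these.

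$ii$. Let $R'$ be a semiring, $u\in R'$, and $\mu=su+t\in R'[s,t]$. Give $s$ and $t$ degree one. The quotient $R'[s,t]/(\mu=1)$ is isomorphic to the degree zero part of $R'[s,t][\mu^{-1}]$: the maps $s\mapsto s/\mu$, $t\mapsto t/\mu$ and $f/\mu^{d}\mapsto f$ are inverse to each other. This degree zero part is the colimit, under multiplication by $\mu$, of the free modules of forms of degree $d$. It is therefore flat over $R'$. Adjoining the pairs $(s_{k},t_{k})$ one at a time and passing to the colimit, we find that $A$ is flat over $R$, hence over $K$.

If $K=\NN$, then $A$ is a filtered colimit of free $\NN$-modules, so its addition is cancellative. It thus embeds in $\ZZ\otimes_{\NN}A=\ZZ[a,b,s_{2},s_{3},\dots]$. Send $a,b$ and the $s_{k}$ to algebraically independent positive real numbers such that $s_{k}u_{k}<1$ for all $k$. This embeds $A$ in $\RR_{+}$.
\end{proof}

\section{Descent and Limits}
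Let $M$ now be the monoid of monomials in $a,b$. For $1\leq n\leq\infty$, let $T_{n}$ be the set of subsets of $M$ of the form $ES_{n}$, with $E\subset M$ finite. It is an idempotent semiring under union and product of subsets, with $0=\emptyset$ and $1=S_{n}$. Its order is inclusion. The map
\[
R\to T_{n},\qquad f\mapsto(\supp f)S_{n},
\]
is a surjective morphism, and the inverse image of $1$ is $R\setminus\fp_{n}$. Hence $T_{n}\setminus\{1\}$ is an ideal, the image of $\fp_{n}$. The maps $ES_{n}\mapsto ES_{n+1}$ form a sequence of $R$-algebras $T_{1}\to T_{2}\to\cdots$ with colimit $T_{\infty}$.

\subsection{Failure of Descent}

\begin{lemma}\label{twopoints}
There are a $T_{n}$-module $H_{n}$ and distinct elements $h_{n},h'_{n}\in H_{n}$ such that $yh_{n}=yh'_{n}$ for all $y\in T_{n}\setminus\{1\}$.
\end{lemma}
\begin{proof}
Let $H_{n}$ be the set of $\NN$-linear maps $T_{n}\to\BB$, with $(yh)(z)=h(yz)$. Let $h_{n}$ vanish exactly on $\{z : z\leq1\}$, and let $h'_{n}$ vanish exactly on $\{z : z\leq1,\ z\neq1\}$. These two sets contain $0$, are downward closed, and are closed under sums, the second because $T_{n}\setminus\{1\}$ is an ideal. So $h_{n},h'_{n}\in H_{n}$. They differ exactly at $z=1$, and $yz\neq1$ whenever $y\neq1$.
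\end{proof}

\begin{theorem}\label{nodescent}
There are a $K$-algebra $A$ and a faithful family $(B_{i})$ of flat, finitely presented $A$-algebras such that $A\to\prod_{i}B_{i}\rightrightarrows\prod_{i,j}B_{i}\otimes_{A}B_{j}$ is not an equalizer.
\end{theorem}
\begin{proof}
Put $A_{n}=T_{n}\oplus H_{n}$ and $A=\prod_{1\leq n<\infty}A_{n}$. These are $R$-algebras. If $\varepsilon_{n}\in A$ is the $n$-th coordinate idempotent, then $A_{n}=A[\varepsilon_{n}^{-1}]$. Consider the family formed by $B=A\otimes_{R}Q$ and the $A_{n}$.

Let $k\geq2$, let $\varepsilon=\sum_{n\leq k-2}\varepsilon_{n}$, and let $\varepsilon'$ be the complementary idempotent. By \ref{coefficients}, $u_{k}=1$ in $A_{n}$ for $n\geq k-1$, so $\varepsilon+\varepsilon'u_{k}=1$. Hence a prime containing every $\varepsilon_{n}$ contains no $u_{k}$, and lies in $\Img(B)$. The family is therefore faithful.

Let $h=(h_{n})_{n}\in A$. We claim that the image of $h$ in $B$ and the elements $h'_{n}\in A_{n}$ define a point of the equalizer. The condition in $B\otimes_{A}B$ holds because $h$ comes from $A$. The condition in $A_{m}\otimes_{A}A_{n}$ holds because this algebra is $0$ for $m\neq n$ and $A_{n}$ for $m=n$. For $k=n+2$, both $u_{k}$ and $v_{k}$ map to $T_{n}\setminus\{1\}$, so \ref{twopoints} gives
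\[
h_{n}(1+x)^{k}=h'_{n}(1+x)^{k}\quad\text{in }A_{n}\otimes_{R}C .
\]
Thus $h_{n}=h'_{n}$ in $A_{n}\otimes_{A}B=A_{n}\otimes_{R}Q$, which proves the claim.

If this point came from $g\in A$, we would have $g=(h'_{n})_{n}$, and $g=h$ in $B$. Then $g(1+x)^{k}=h(1+x)^{k}$ in the free module $A\otimes_{R}C$ for some $k\geq2$, so $gu_{k}=hu_{k}$. The component of index $n=k-1$ gives $h'_{n}=h_{n}$, a contradiction.
\end{proof}

\subsection{Failure of Passage to the Limit}\label{limits}
Let $N$ be the $T_{1}[y,z]$-module with generators $e,f$ and relations
\[
bze\leq ye,\qquad yf\leq zf,\qquad f\leq e,\qquad ae\leq f .
\]
The relations are homogeneous in $y,z$, so $N=\bigoplus_{d\geq0}N_{d}$. The $T_{1}$-module $N_{d}$ has generators $e_{i}=y^{d-i}z^{i}e$ and $f_{i}=y^{d-i}z^{i}f$, for $0\leq i\leq d$, and relations
\begin{equation}\label{ladder}
be_{i+1}\leq e_{i},\quad f_{i}\leq f_{i+1}\quad(i<d),\qquad f_{i}\leq e_{i},\quad ae_{i}\leq f_{i}\quad(i\leq d).
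\end{equation}

\begin{lemma}\label{projective}
\leavevmode
\begin{enumerate}
\item For every $d$, the $T_{\infty}$-module $T_{\infty}\otimes_{T_{1}}N_{d}$ is a retract of a free module.
\item For $1\leq n<\infty$, the $T_{n}$-module $T_{n}\otimes_{T_{1}}N_{n}$ is not flat.
\end{enumerate}
\end{lemma}
\begin{proof}
$i$. We use the Kleene star of a weighted graph. Take the generators as vertices, and draw an edge $g\to g'$ of weight $w$ for each relation $wg'\leq g$ in (\ref{ladder}). Removing the edges $f_{i}\to e_{i}$, which have weight $a$, leaves an acyclic graph. So the weight of a closed path lies in $S_{\infty}$, and is $\leq1$ in $T_{\infty}$.

Let $P_{g,g'}\in T_{\infty}$ be the sum of the weights of the paths from $g$ to $g'$ with no repeated vertex; in particular $P_{g,g}=1$. Deleting closed subpaths shows that every path from $g$ to $g'$ has weight $\leq P_{g,g'}$. Hence $wP_{g',g''}\leq P_{g,g''}$ for each edge $g\to g'$ of weight $w$. Therefore
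\[
g\mapsto\sum_{g'}P_{g,g'}[g']
\]
defines a linear map from $T_{\infty}\otimes_{T_{1}}N_{d}$ to the free module on the symbols $[g']$. The relations give $P_{g,g'}\,g'\leq g$, with equality for $g'=g$. So $[g']\mapsto g'$ is a left inverse.

$ii$. In $N'=T_{n}\otimes_{T_{1}}N_{n}$ we have
\[
ab^{n}e_{0}\leq b^{n}f_{0}\leq b^{n}f_{n}\leq b^{n}e_{n}\leq e_{0}.
\]
Suppose that $N'$ is flat. Being finitely presented, it embeds in a finite free module. Each coordinate $r\in T_{n}$ of $e_{0}$ then satisfies $ab^{n}r\subset r$. The homomorphism $\ell:M\to\ZZ$ given by $\ell(a^{i}b^{j})=j-(n-1)i$ is nonpositive on $S_{n}$, so it is bounded above on $r$. Since $\ell(ab^{n})=1$, the set $r$ is empty. Thus $e_{0}=0$.

On the other hand, make $\BB$ a $T_{n}$-module by sending every nonempty set to $1$. Sending all generators to $1$ defines a linear map $N'\to\BB$, so $e_{0}\neq0$. This is a contradiction.
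\end{proof}

\begin{theorem}\label{nolimit}
The $T_{1}$-algebra $B=T_{1}[y,z]\oplus N$ is finitely presented. The algebra $T_{n}\otimes_{T_{1}}B$ is flat over $T_{n}$ if and only if $n=\infty$.
\end{theorem}
\begin{proof}
The algebra $B$ is presented by the generators $y,z,e,f$, the four relations of $N$, and $e^{2}=ef=f^{2}=0$. As a module, it is the direct sum of a free module and of the $N_{d}$. Apply \ref{projective}.
\end{proof}

\subsection{A Characterization of Rings}\label{rings}

\begin{proof}[Proof of Theorem \ref{main}]
If $K$ is a ring, all $K$-algebras are rings, and the notions involved have their usual meaning. Conditions $ii$, $iii$ and $vi$ are then \cite[2.4.6, 1.8.4, 11.2.6]{EGA}. Condition $iv$ follows from $ii$, Proposition \ref{faithful} and quasi-compactness. By \ref{faithful} again, the family in $v$ is an fppf covering of an affine scheme, so $v$ is faithfully flat descent.

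If $K$ is not a ring, then $ii$ and $iii$ fail by \ref{notopen}, $iv$ fails by \ref{nofinite}, $v$ fails by \ref{nodescent}, and $vi$ fails by \ref{nolimit}.
\end{proof}

\section{Description of the Images}

\subsection{Maximal Ideals}
By \ref{filter}, the image of a flat, finitely presented morphism is a $G_{\delta}$ set. By \ref{faithful}, coverings depend only on its trace on the maximal ideals. This trace can be an arbitrary $G_{\delta}$ set.

\begin{theorem}\label{gdelta}
Let $K$ be a semiring which is not a ring, and $X$ a profinite space. There are a flat $K$-algebra $A$ and a homeomorphism $X\simeq\Max A$ such that the sets $X\cap\Img(B)$, for $B$ a flat, finitely presented $A$-algebra, are exactly the $G_{\delta}$ subsets of $X$.
\end{theorem}
\begin{proof}
Fix $\chi:K\to\BB$. Let $\Lambda$ be the set of decreasing sequences $\lambda=(U^{\lambda}_{j})_{j\geq0}$ of open subsets of $X$, and put $R_{\Lambda}=K[a_{\lambda},b_{\lambda} : \lambda\in\Lambda]$. For $\xi\in X$, let $S(\xi)$ be the monoid generated by the monomials $a_{\lambda}b_{\lambda}^{j}$ such that $\xi\in U^{\lambda}_{j}$. For each monomial $w$, the set $\{\xi : w\in S(\xi)\}$ is open.

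Let $P$ be the semiring of locally constant functions $X\to R_{\Lambda}$. By \ref{prime},
\[
\fq_{\xi}=\{f\in P : f(\xi)\in\fp_{S(\xi)}\}
\]
is a prime ideal. Since supports are finite, the set $O_{f}=\{\xi : f\notin\fq_{\xi}\}$ is open for every $f\in P$. Let $\Sigma=\{f : O_{f}=X\}$ and $A=\Sigma^{-1}P$. The $K$-module $P$ is a filtered colimit of finite products of copies of $R_{\Lambda}$, so $P$ and $A$ are flat over $K$. The ideals $\fm_{\xi}=\fq_{\xi}A$ are prime.

Let $I$ be an ideal of $A$ contained in no $\fm_{\xi}$. The sets $O_{f}$, for $f\in P$ mapping into $I$, cover $X$. Choose a finite partition of $X$ into open and closed sets $X_{i}\subset O_{f_{i}}$, with $f_{i}$ mapping into $I$. Then $\sum_{i}1_{X_{i}}f_{i}$ lies in $\Sigma$ and maps into $I$, so $I=A$. Moreover, indicator functions of open and closed sets show that $\fm_{\xi}\not\subset\fm_{\xi'}$ for $\xi\neq\xi'$. Hence $\xi\mapsto\fm_{\xi}$ is a bijection from $X$ to $\Max A$. It is a homeomorphism, because the sets $O_{f}$ are open and include all open and closed sets.

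For $\lambda\in\Lambda$, map $R=K[a,b]$ to $A$ by $a\mapsto a_{\lambda}$, $b\mapsto b_{\lambda}$, and put $B_{\lambda}=A\otimes_{R}Q$. Let $n\in\NN\cup\{\infty\}$ be the number of indices $j$ with $\xi\in U^{\lambda}_{j}$. The monomials of $S(\xi)$ which involve only $a_{\lambda}$ and $b_{\lambda}$ form a copy of $S_{n}$, so $\fm_{\xi}$ lies over $\fp_{n}$. By \ref{filter} and \ref{notopen},
\[
X\cap\Img(B_{\lambda})=\bigcap_{j}U^{\lambda}_{j}.
\]
Thus every $G_{\delta}$ set occurs. No other set occurs, by \ref{filter}.
\end{proof}

\begin{corollary}
Over some flat $\NN$-algebra there is a faithful family of $2^{\aleph_{0}}$ flat, finitely presented algebras which has no proper faithful subfamily.
\end{corollary}
\begin{proof}
Take for $X$ the Cantor set, in which every point is a $G_{\delta}$ set. Choose $B_{\xi}$ with $X\cap\Img(B_{\xi})=\{\xi\}$ for each $\xi\in X$, and apply \ref{faithful}.
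\end{proof}

\subsection{Subtractive Prime Ideals}
The primes $\fp_{n}$ are not subtractive: they contain $b$ and $1+b$. We now show that this is the only obstruction to openness. For scheme theory based on subtractive ideals, see \cite{GKMX}.

\begin{definition}
A \textit{geometric point} of $A$ is a morphism $\varphi:A\to F$, where $F$ is an algebraically closed field or $\BB$. Its kernel is $\varphi^{-1}(0)$.
\end{definition}

\begin{lemma}\label{points}
Let $B$ be a flat, finitely presented $A$-algebra.
\begin{enumerate}
\item The subtractive primes of a semiring are the kernels of its geometric points.
\item A geometric point $\varphi:A\to F$ extends to a morphism $B\to F$ if and only if its kernel lies in $\Img(B)$.
\item The image of $\Spec_{s}B\to\Spec_{s}A$ is $\Img(B)\cap\Spec_{s}A$.
\end{enumerate}
\end{lemma}
\begin{proof}
$i$. Such kernels are clearly subtractive primes. Conversely, let $\fp\in\Spec_{s}A$. Identify $f$ and $g$ when $f+p=g+p'$ for some $p,p'\in\fp$. This is a congruence whose zero class is $\fp$, so the quotient has no zero divisors. Inverting its nonzero elements gives a morphism with kernel $\fp$ from $A$ to a semifield. This semifield is a field or maps to $\BB$, and a morphism from it to a nonzero semiring has zero kernel.

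$ii$. Let $(\fc_{k})$ be a content sequence of $B$. By \ref{filter}, applied to the zero ideal of $F$, the algebra $F\otimes_{A}B$ is nonzero if and only if $\varphi(\fc_{k})\neq0$ for all $k$. This means that the kernel of $\varphi$ lies in $\Img(B)$. It remains to note that a nonzero finitely generated $F$-algebra has an $F$-point. For a field this is the Nullstellensatz. For $F=\BB$, a nonzero $\BB$-algebra is not a ring, so it maps to $\BB$.

$iii$. This follows from $i$ and $ii$.
\end{proof}

\begin{theorem}\label{subopen}
Let $B$ be a flat, finitely presented $A$-algebra with content sequence $(\fc_{k})$. For all large $k$,
\[
\Img(B)\cap\Spec_{s}A=D(\fc_{k})\cap\Spec_{s}A .
\]
The map $\Spec_{s}B\to\Spec_{s}A$ is open.
\end{theorem}
\begin{proof}
The sets $D(\fc_{k})$ decrease and have intersection $\Img(B)$. If the first assertion fails, there is for every $k$ a geometric point $\varphi_{k}:A\to F_{k}$ which does not extend to $B$ and satisfies $\varphi_{k}(\fc_{k})\neq0$. Let $F$ be the ultraproduct of the $F_{k}$ for a nonprincipal ultrafilter on $\NN$. It is an algebraically closed field or $\BB$, and the $\varphi_{k}$ define a geometric point $\varphi:A\to F$.

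Fix $j$. For all $k\geq j$, one of the finitely many generators of $\fc_{j}$ has nonzero image under $\varphi_{k}$. Hence $\varphi(\fc_{j})\neq0$. So the kernel of $\varphi$ lies in $\Img(B)$, and $\varphi$ extends to $B$ by \ref{points}. Such an extension is a solution in $F$ of the finitely many equations presenting $B$. It yields a solution in $F_{k}$ for all $k$ in some member of the ultrafilter. This contradicts the choice of the $\varphi_{k}$.

For $g\in B$, the basic open set $D(g)\cap\Spec_{s}B$ is the image of $\Spec_{s}B[g^{-1}]$, by \ref{points}$i$. Its image in $\Spec_{s}A$ is open, by \ref{points}$iii$ and the first assertion applied to $B[g^{-1}]$.
\end{proof}

\begin{corollary}\label{positive}
Suppose that all but finitely many maximal ideals of $A$ are subtractive. Then every faithful family of flat, finitely presented $A$-algebras has a finite faithful subfamily.
\end{corollary}
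\begin{proof}
By \ref{faithful} and \ref{subopen}, the images induce an open covering of the quasi-compact space $\Spec_{s}A$. Finitely many of them cover it, and finitely many more cover the remaining maximal ideals. Apply \ref{faithful}.
\end{proof}

\subsection{Examples of Bases}
We give two classes of semirings to which \ref{positive} applies.

\begin{proposition}\label{semilocal}
A finitely generated idempotent semiring has finitely many maximal ideals.
\end{proposition}
\begin{proof}
Let $t_{1},\dots,t_{r}$ generate $A$, and let $A^{\circ}$ be the subsemiring $\{f : f\leq1\}$. If $\fm\neq\fm'$ are maximal ideals of $A$, then $1=f+f'$ with $f\in\fm$ and $f'\in\fm'$, and necessarily $f,f'\in A^{\circ}$. So the proper ideals $\fm\cap A^{\circ}$ are pairwise comaximal, and it suffices to show that $\Max A^{\circ}$ is finite.

Let $S=\{w\in\NN^{r} : t^{w}\leq1\}$. Every element of $A^{\circ}$ is a sum of monomials $t^{w}$ with $w\in S$. A maximal ideal $\fn$ of $A^{\circ}$ is downward closed, since its downward closure is a proper ideal. Put $E_{\fn}=\{w\in S : t^{w}\notin\fn\}$, and let $V_{\fn}$ be the span of $E_{\fn}$ in $\QQ^{r}$. If $w\in S\cap V_{\fn}$, then $mw+w'=w''$ for some $m\geq1$ and $w',w''\in E_{\fn}$, so $t^{w}\notin\fn$. Thus $S\cap V_{\fn}=E_{\fn}$.

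For a subspace $W\subset\QQ^{r}$, let $Y_{W}=\{\fn\in\Max A^{\circ} : W\subset V_{\fn}\}$. We show that $Y_{W}$ is finite by descending induction on $\dim W$. Suppose that $Y_{W}$ has two distinct elements $\fn,\fn'$. Then $1=t^{w_{1}}+\dots+t^{w_{l}}$, where $w_{i}\in S$ and each $t^{w_{i}}$ lies in $\fn$ or in $\fn'$. By the previous paragraph, no $w_{i}$ lies in $W$; in particular $W\neq\QQ^{r}$. Every element of $Y_{W}$ omits some $t^{w_{i}}$, so $Y_{W}\subset\bigcup_{i}Y_{W+\QQ w_{i}}$. This union is finite by induction. The case $W=0$ gives the result.
\end{proof}

\begin{proposition}
Suppose that $2$ is invertible in $A$, and that for every $f\in A$ there are $f'\in A$ and $m\in\NN$ with $f+f'=m$. Then every maximal ideal of $A$ is subtractive.
\end{proposition}
\begin{proof}
If a maximal ideal $\fm$ is not subtractive, the ideal $\{g : f+g\in\fm\text{ for some }f\in\fm\}$ is strictly larger than $\fm$, so it contains $1$. Thus $f,f+1\in\fm$ for some $f$. Write $f+f'=m$, where we may take $m$ to be a power of $2$.

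Choose $\theta\in\ZZ[1/2][t]$ so close to $(mt+1/2)^{-1}$ on $[0,1]$ that $p=(mt+1)\theta-1$ and $q=1-mt\theta$ are strictly positive there. We have $mt\,p+(mt+1)q=1$. Substitute $t=y/(y+z)$. By P\'olya's theorem \cite[Theorem 56]{HLP}, a form which is strictly positive on the standard simplex has positive coefficients after multiplication by a large power of the sum of the variables. So for large $d$, the forms $\tilde p=(y+z)^{d}p$ and $\tilde q=(y+z)^{d}q$ lie in $\NN[1/2][y,z]$, and
\[
my\,\tilde p+(my+y+z)\,\tilde q=(y+z)^{d+1}.
\]
Evaluating at $y=f/m$ and $z=f'/m$ gives $1\in(f,f+1)\subset\fm$, a contradiction.
\end{proof}

\begin{remark}
For $K=\NN$, the base in Theorem \ref{notopen} is finitely presented, whereas the base in Theorem \ref{nofinite} is not finitely generated. We do not know whether a counterexample to Borger's question exists over a finitely generated semiring. By \ref{positive} and \ref{semilocal}, such a semiring would be neither a ring nor idempotent.
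\end{remark}

\stepcounter{section}
\setcounter{secnumdepth}{-1}
\section{Appendix - The Size of Faithful Subfamilies}
One may replace finiteness in Borger's question by an infinite cardinal bound. Usuba \cite{U} proves that an uncountable cardinal $\kappa$ is $\omega_{1}$-strongly compact if and only if every covering of a compact Hausdorff space by $G_{\delta}$ sets has a subcovering of cardinality at most $\kappa$. It follows that the existence of any such bound is a large cardinal axiom.

\begin{corollary}
An uncountable cardinal $\kappa$ is $\omega_{1}$-strongly compact if and only if, over every semiring, every faithful family of flat, finitely presented algebras has a faithful subfamily of cardinality at most $\kappa$.
\end{corollary}
\begin{proof}
By \ref{filter} and \ref{faithful}, the images of a faithful family over $A$ are $G_{\delta}$ sets covering $\Spec A$, which is compact Hausdorff in the patch topology. This gives one implication.

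Conversely, consider a covering of a compact Hausdorff space $Y$ by $G_{\delta}$ sets. Let $X$ be the Stone--\v{C}ech compactification of the discrete set underlying $Y$. It is profinite and maps continuously onto $Y$. By \ref{gdelta}, the inverse images of the given sets are the traces on $X=\Max A$ of the images of flat, finitely presented $A$-algebras. By \ref{faithful}, these algebras form a faithful family, and its faithful subfamilies correspond to the subcoverings of $Y$.
\end{proof}

\end{document}
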